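\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\theoremstyle{remark}
\newtheorem{REM}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tZ}{\tilde{\mathbf{Z}}}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gF}{\mathbf{F}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}
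\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[Schauder Estimates by a One-Step Coupling]{Sharp Schauder Estimates for
Degenerate Kolmogorov Equations by a One-Step Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Schauder estimates of Chaudru de Raynal, Honor\'e
and Menozzi for degenerate Kolmogorov equations with a non-linear, unbounded,
H\"older drift, under their assumptions.

The underlying diffusion is coupled with a Gaussian process during a single time
step, and the error is bounded by Gr\"onwall's lemma. The estimate involves no
derivative of the solution in a degenerate variable, so it needs neither a
parametrix nor Besov duality.

Uniqueness in law for the diffusion is obtained as a consequence, and the
constant grows at most linearly with the time horizon.
\end{abstract}

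\maketitle

\section{Introduction and Main Results}

\subsection{Statement of the problem}
Let $T>0$ and $n,d\ge1$. Points of $\R^{nd}$ are written $\x=(\x_1,\dots,\x_n)$
with $\x_i\in\R^d$. This note concerns the Cauchy problem
\begin{equation}\label{KOLMO}
\partial_tu+L_tu=-f\ \text{ in }[0,T)\times\R^{nd},\qquad u(T,\cdot)=g,
\end{equation}
for the operator
\[
L_t\psi(\x)=\sum_{i=1}^n\langle\gF_i(t,\x),D_{\x_i}\psi(\x)\rangle
+\frac12\Tr\big(a(t,\x)D^2_{\x_1}\psi(\x)\big).
\]
Here $a$ is a symmetric $d\times d$ matrix and, for $i\ge2$, the $\R^d$-valued
function $\gF_i$ depends only on $t,\x_{i-1},\dots,\x_n$. Diffusion acts on the
first block alone, and reaches block $i$ through the dependence of $\gF_i$ on
$\x_{i-1}$. Chaudru de Raynal, Honor\'e and Menozzi \cite[Theorem 1]{CHM} proved
well-posedness and a sharp Schauder estimate for \eqref{KOLMO} with H\"older
coefficients. Our purpose is to give an elementary proof of their theorem.

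\subsection{Preliminaries}
Let $\sigma=a^{1/2}$, $\gF=(\gF_1,\dots,\gF_n)$, and $Be=(e,0,\dots,0)$ for
$e\in\R^d$. The diffusion attached to $L_t$ is
\begin{equation}\label{SYST}
d\X_s=\gF(s,\X_s)\,ds+B\sigma(s,\X_s)\,dW_s,\quad s\in[t,T],\qquad\X_t=\x .
\end{equation}
Besides It\^o calculus, we use two classical facts. In both, the coefficients are
Borel and have at most linear growth in $\x$, uniformly in time.
\begin{itemize}
\item[\A{F1}] If the coefficients are continuous in $\x$, then \eqref{SYST} has
a weak solution (Skorokhod's theorem; see \cite{HS}).
\item[\A{F2}] If their $\x$-derivatives of each order $\ge1$ exist and are
bounded, then \eqref{SYST} has a unique strong solution $\X^{t,\x}$. It is Markov
and smooth in $\x$, and each moment of each $\x$-derivative of $\X_s^{t,\x}$ of
order $\ge1$ is bounded uniformly in $(t,s,\x)$ (see \cite[Chapter 4]{Kun}).
\end{itemize}

\medskip
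\textbf{Mathematical background.}
Schauder estimates in anisotropic H\"older spaces were obtained by Lunardi
\cite{Lun} for a linear drift, and by Priola \cite{Pri} when $\gF_1$ may be
non-linear. When the transport in the degenerate variables is linear, several
methods are now available; see for instance \cite{IM,BB} and the Campanato type
arguments of \cite{DY,Loh}.

Rough components $\gF_2,\dots,\gF_n$ raise a specific difficulty. If one expands
$u$ around a frozen operator $\tilde L$, the error $(L-\tilde L)u$ contains
$D_{\x_i}u$, while $u$ has less than one derivative in $\x_i$ for $i\ge2$. In
\cite{CHM} this term is estimated by duality between Besov spaces. That proof
also requires a change of freezing point between two time regimes, stability
estimates for flows, resolvents and covariances, a rescaling of the equation, an
iteration in time, and the weak uniqueness theorem of \cite{CM}. Marino \cite{Mar}
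adapted the method to stable noise. For non-local equations with $n=2$, Hao, Wu
and Zhang \cite{HWZ} found another route. It also starts from Duhamel's formula,
and uses Littlewood--Paley blocks and paraproduct commutator estimates. These are
the closest works that we know.

\medskip
\textbf{Mathematical outline.}
We compare trajectories instead of generators, so that $(L-\tilde L)u$ never
appears. During a short time step, the solution of \eqref{SYST} stays close to a
Gaussian process driven by the same Brownian motion. To turn this into a bound on
$u$, one only needs the H\"older continuity of $u$ at the end of the step. The
resulting error is a small multiple of the norm to be estimated, and can be
absorbed. A single inequality on third differences then treats all the variables
at once. There is one freezing point and no singular time integral.

The ingredients have earlier sources. Following the flow to neutralize an
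unbounded drift is the device of Krylov and Priola \cite{KP}. The Gaussian proxy,
also used in \cite{CHM}, and the compactness proof of its non-degeneracy come
from Delarue and Menozzi \cite{DM}. Freezing a diffusion during one step, and
letting high order differences fall on the Gaussian law, is the method of Fournier
and Printems \cite{FP} and Debussche and Romito \cite{DR} for the existence of
densities; see also \cite{Rom}, which includes a hypoelliptic example. Absorption
between two scales with a small fixed ratio is familiar from the proofs of
Schauder estimates by Campanato, Safonov and Trudinger (see \cite{Tru,Kry}).
Working at one scale around one frozen point is also a feature of \cite{HWZ}. For
weak solutions we use Young's integral \cite{You} and a commutator estimate in the
manner of DiPerna and Lions \cite{DL}. What we believe to be new is the use of the
one-step method in the starting point, on the Taylor remainder of the solution
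itself. This is what makes the estimate close with no loss of regularity.

\subsection{Intrinsic scales and associated distance}
During a time $\lambda^2$, the $i^{\rm th}$ block of \eqref{SYST} fluctuates on
the scale $\lambda^{2i-1}$. We therefore set
\[
\delta_\lambda\x=(\lambda\x_1,\lambda^3\x_2,\dots,\lambda^{2n-1}\x_n),\qquad
|\x|_\dd=\sum_{i=1}^n|\x_i|^{\frac1{2i-1}} .
\]
Then $|\delta_\lambda\x|_\dd=\lambda|\x|_\dd$,
$\det\delta_\lambda=\lambda^{n^2d}$ and $|\x|_\dd\le n(1+|\x|)$. The distance used
in \cite{CHM} is $\dd(\x,\y)=|\x-\y|_\dd$.

\subsection{Associated H\"older spaces}
Fix $\gamma\in(0,1)$ and put
\[
\alpha=2+\gamma .
\]
Let $[\cdot]_\beta$ be the usual H\"older seminorm of exponent $\beta\in(0,1)$.
For a function $\phi$ on $\R^d$ and a non-integer $s>0$, set
\[
\|\phi\|_{C^s}=\sum_{1\le j\le\lfloor s\rfloor}\|D^j\phi\|_\infty
+[D^{\lfloor s\rfloor}\phi]_{s-\lfloor s\rfloor},\qquad
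\|\phi\|_{C_b^s}=\|\phi\|_\infty+\|\phi\|_{C^s}.
\]
For a function $\psi$ on $\R^{nd}$ and an integer $k\ge0$, set as in \cite{CHM}
\[
\|\psi\|_{C_\dd^{k+\gamma}}=\sum_{i=1}^n\sup_{\x}
\|\psi(\x_1,\dots,\x_{i-1},\cdot,\x_{i+1},\dots,\x_n)\|_{C^{(k+\gamma)/(2i-1)}} .
\]
Replacing $C^s$ by $C_b^s$ defines $\|\psi\|_{C_{b,\dd}^{k+\gamma}}$. We
abbreviate $\|\psi\|_\alpha=\|\psi\|_{C^\alpha_{b,\dd}}$. If $E$ is one of these
spaces, $L^\infty(E)$ consists of the Borel functions of $(t,\x)$ with
$\sup_{t\in[0,T]}\|\psi(t,\cdot)\|_E<\infty$.

Changing one block at a time gives
$|\psi(\x+\y)-\psi(\x)|\le\|\psi\|_{C_\dd^\gamma}|\y|_\dd^\gamma$ and
$|\psi(\x+\y)-\psi(\x+B\y_1)|\le\|\psi\|_\alpha|\y|_\dd^\alpha$. Taylor's formula
in $\x_1$ then yields
\begin{equation}\label{TAYLOR}
\Big|\psi(\x+\y)-\psi(\x)-\langle D_{\x_1}\psi(\x),\y_1\rangle
-\tfrac12\langle D^2_{\x_1}\psi(\x)\y_1,\y_1\rangle\Big|
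\le C\|\psi\|_\alpha|\y|_\dd^\alpha .
\end{equation}
Taking $\y=\pm rBe$ with $|e|=1$, we get the interpolation inequality
\begin{equation}\label{INTERP}
\|D_{\x_1}\psi\|_\infty+\|D^2_{\x_1}\psi\|_\infty
\le Cr^\gamma\|\psi\|_\alpha+Cr^{-2}\|\psi\|_\infty,\qquad 0<r\le1 .
\end{equation}
Finally, let
$\Delta_\h^3\psi(\x)=\psi(\x+3\h)-3\psi(\x+2\h)+3\psi(\x+\h)-\psi(\x)$. For bounded
continuous $\psi$,
\begin{equation}\label{ZYG}
\|\psi\|_\alpha\le C\|\psi\|_\infty
+C\sup_{\h\ne0}|\h|_\dd^{-\alpha}\|\Delta_\h^3\psi\|_\infty .
\end{equation}
This is the classical description of H\"older spaces by differences
\cite[Section 2.5]{Tri}, applied in each block. A proof is recalled in
Appendix \ref{APP_ZYG}.

\subsection{Assumptions and main result}
We write \A{A} for the following three conditions, which are those of \cite{CHM}.
\begin{itemize}
\item[\A{UE}] \textbf{Uniform ellipticity.} For some $\kappa\ge1$,
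$\kappa^{-1}I\le a(t,\x)\le\kappa I$ for all $(t,\x)$.
\item[\A{H}] \textbf{Weak H\"ormander condition.} For $2\le i\le n$,
$D_{\x_{i-1}}\gF_i$ takes its values in a closed convex set $\mathcal E_{i-1}$ of
$d\times d$ matrices, all of which are invertible.
\item[\A{S}] \textbf{Smoothness.} The function $\gF(\cdot,0)$ is bounded, and
\[
a\in L^\infty(C_{b,\dd}^\gamma),\qquad\gF_1\in L^\infty(C_\dd^\gamma),\qquad
\gF_i\in L^\infty(C_\dd^{2i-3+\gamma})\quad(2\le i\le n).
\]
\end{itemize}
By \A{S}, $\gF$ has at most linear growth and $D_{\x_{i-1}}\gF_i$ is bounded. We
may thus take the sets $\mathcal E_{i-1}$ compact. Also
$\sigma\in L^\infty(C^\gamma_{b,\dd})$, since the square root is smooth on positive
definite matrices.

For $\psi\in C^\alpha_{b,\dd}$ and $i\ge2$, the derivative $D_{\x_i}\psi$ need not
exist. However, the H\"older exponents of $\gF_i$ and $\psi$ in $\x_i$ are
\begin{equation}\label{BETA}
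\beta_i=\frac{2i-3+\gamma}{2i-1},\qquad\beta_i'=\frac{2+\gamma}{2i-1},
\qquad\text{and}\qquad\beta_i+\beta_i'>1 .
\end{equation}
For $\varphi\in C_0^\infty(\R^{nd})$, the integral of
$\langle\varphi\gF_i,D_{\x_i}\psi\rangle$ in $\x_i$ therefore exists in Young's
sense. This gives $\int\varphi L_t\psi$ the same meaning as in \cite{CHM}; see
Section \ref{SEC_YOUNG}.

A \emph{weak solution} of \eqref{KOLMO} is a continuous
$u\in L^\infty(C^\alpha_{b,\dd})$ which equals $g$ at time $T$ and solves the
equation in the sense of distributions. Equivalently, for all $t\in[0,T]$ and
$\varphi\in C_0^\infty(\R^{nd})$,
\begin{equation}\label{WEAK}
\int\varphi\,u(t,\cdot)=\int\varphi g
+\int_t^Tds\int\varphi\,\big(L_su(s,\cdot)+f(s,\cdot)\big).
\end{equation}
We call $u$ a \emph{mild solution} if, for every $(t,\x)$ and every weak solution
$\X$ of \eqref{SYST},
\begin{equation}\label{MILD}
u(t,\x)=\E\Big[g(\X_T)+\int_t^Tf(s,\X_s)\,ds\Big].
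\end{equation}

\begin{THM}[Schauder estimates]\label{THEO}
Assume \A{A}, and let $g\in C^{2+\gamma}_{b,\dd}$ and
$f\in L^\infty(C^\gamma_{b,\dd})$. Then \eqref{KOLMO} has exactly one weak solution
and exactly one mild solution. They coincide, and
\begin{equation}\label{SCHAUDER}
\|u\|_{L^\infty(C^{2+\gamma}_{b,\dd})}\le
C\big(\|g\|_{C^{2+\gamma}_{b,\dd}}+\|f\|_{L^\infty(C^\gamma_{b,\dd})}
+T\|f\|_\infty\big).
\end{equation}
The constant $C$ depends only on $n,d,\gamma,\kappa$, the sets $\mathcal E_i$ and
the H\"older norms in \A{S}. Moreover, uniqueness in law holds for \eqref{SYST}.
\end{THM}

This contains \cite[Theorem 1]{CHM}, with the constant $C(1+T)$. Throughout, $C$
denotes a constant with the dependence just stated, whose value may vary.

\begin{REM}
The $\gamma$-H\"older modulus of $D^2_{\x_1}u$ for the distance $\dd$, which is
also estimated in \cite{CHM}, is controlled by \eqref{SCHAUDER}. Indeed,
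\eqref{TAYLOR} gives for $|e|=1$
\[
r^2\langle D^2_{\x_1}\psi(\x)e,e\rangle
=\psi(\x+rBe)+\psi(\x-rBe)-2\psi(\x)+O(r^\alpha\|\psi\|_\alpha).
\]
Subtract the same identity at $\x+\y$, where $\y_1=0$, and take $r=|\y|_\dd$. This
gives $|D^2_{\x_1}\psi(\x+\y)-D^2_{\x_1}\psi(\x)|\le C\|\psi\|_\alpha|\y|_\dd^\gamma$.
Increments in $\x_1$ are covered by the definition of the norm.
\end{REM}

\section{Guide to the proof}\label{SEC_GUIDE}

\subsection{The mollifying procedure}
Let $\rho$ be a smooth probability density supported in $\{|\y|_\dd\le1\}$. For
$\eps\in(0,1]$, set
\[
\rho_\eps(\y)=\eps^{-n^2d}\rho(\delta_\eps^{-1}\y),\qquad
\psi^\eps=\psi\star\rho_\eps ,
\]
the convolution being in space. Let $a_m,\gF_m,f_m,g_m$ be the convolutions of
$a,\gF,f,g$ with $\rho_{1/m}$, and let $L^m_t$ be the corresponding operator.
Convolution preserves the chain structure and does not increase the H\"older
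norms. By convexity it also preserves \A{UE} and \A{H}. The constants $C$ are
therefore independent of $m$.

Fact \A{F2} applies to $\gF_m$ and $a_m^{1/2}$. Define $u_m$ by \eqref{MILD} for
the mollified coefficients and data. By \A{F2}, each spatial derivative of $u_m$ is
bounded on $[0,T]\times\R^{nd}$, so
$\|u_m\|_{L^\infty(C^\alpha_{b,\dd})}<\infty$. Clearly
\begin{equation}\label{SUP}
\|u_m\|_\infty\le\|g\|_\infty+T\|f\|_\infty .
\end{equation}
The Markov property of the mollified diffusion gives
\begin{equation}\label{MARKOV}
u_m(t,\x)=\E\Big[u_m(s,\X_s^{t,\x})+\int_t^sf_m(v,\X_v^{t,\x})\,dv\Big],
\qquad t\le s\le T .
\end{equation}
Until the end of Section \ref{SEC_HOLDER} we work with the mollified problem and
omit the index $m$.

\subsection{The one-step estimate}
Set
\[
N=\sup_{t\in[0,T]}\|u(t,\cdot)\|_\alpha,\qquad
M=\|D_{\x_1}u\|_\infty+\|D^2_{\x_1}u\|_\infty+\|g\|_\alpha
+\|f\|_{L^\infty(C^\gamma_{b,\dd})} .
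\]
Thus $N$ is the finite quantity to be bounded, and $M$ collects lower order terms
and data. The core of the proof is the following inequality.

\begin{PROP}[One-step estimate]\label{KEY}
For all $(t,\x)\in[0,T]\times\R^{nd}$ and $0<|\h|_\dd\le\lambda\le1$,
\[
|\Delta_\h^3u(t,\cdot)(\x)|\le C\lambda^\alpha
\Big[\Big(\frac{|\h|_\dd}{\lambda}\Big)^3N+\lambda^{\gamma/n}N+M\Big].
\]
\end{PROP}

It comes from \eqref{MARKOV} over a step of length $\lambda^2$. The first term in
the bracket expresses the smoothing effect of the Gaussian proxy. The second is
the cost of replacing the diffusion by that proxy.

\subsection{Derivation of the estimate in Theorem \ref{THEO}}\label{SEC_ABSORB}
Let $\eta,\lambda_0\in(0,1]$. If $|\h|_\dd\le\eta\lambda_0$, apply
Proposition \ref{KEY} with $\lambda=|\h|_\dd/\eta$. Otherwise use
$\|\Delta^3_\h u\|_\infty\le8\|u\|_\infty$. By \eqref{ZYG},
\[
N\le C\big(\eta^{1-\gamma}+\eta^{-\alpha}\lambda_0^{\gamma/n}\big)N
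+C\eta^{-\alpha}M+C(\eta\lambda_0)^{-\alpha}\|u\|_\infty .
\]
Choose $\eta$, and then $\lambda_0$, so that the first term is at most $N/2$. Bound
the derivatives in $M$ by \eqref{INTERP}, with $r$ so small that they contribute at
most $N/4+C\|u\|_\infty$. Since $N<\infty$,
\[
N\le C\big(\|u\|_\infty+\|g\|_\alpha+\|f\|_{L^\infty(C^\gamma_{b,\dd})}\big).
\]
With \eqref{SUP}, this proves \eqref{SCHAUDER} for the mollified solutions,
uniformly in $m$.

\subsection{Organization of this paper}
Section \ref{SEC_PROXY} contains two lemmas on the proxy. Proposition \ref{KEY} is
deduced from them in Section \ref{SEC_HOLDER}. In Section \ref{SEC_FINAL} we remove
the mollification and prove uniqueness. The appendix recalls the proofs of two
textbook facts.

\section{Gaussian proxy and associated controls}\label{SEC_PROXY}

Fix $(t,\x)$ and $\lambda\in(0,1]$. Put $\tau=\min\{1,(T-t)/\lambda^2\}$ and
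$t_v=t+\lambda^2v$ for $v\in[0,\tau]$. Let $\btheta$ solve
\[
\dot\btheta_v=\lambda^2\gF(t_v,\btheta_v),\qquad\btheta_0=\x .
\]
Let $\gA_v$ be the $nd\times nd$ matrix whose only non-zero blocks are
$(\gA_v)_{i,i-1}=D_{\x_{i-1}}\gF_i(t_v,\btheta_v)$, $2\le i\le n$. We have
$|\gA_v|\le C$ and $\lambda^2\delta_\lambda^{-1}\gA_v\delta_\lambda=\gA_v$.

We observe the diffusion from the curve $\btheta$, at scale $\lambda$:
\[
\Z_v^\z=\delta_\lambda^{-1}\big(\X_{t_v}^{t,\x+\delta_\lambda\z}-\btheta_v\big).
\]
In terms of the Brownian motion $\bar W_v=\lambda^{-1}(W_{t_v}-W_t)$,
\begin{equation}\label{EQ_Z}
d\Z_v^\z=\big(\gA_v\Z_v^\z+\gG(v,\Z_v^\z)\big)dv
+B\sigma(t_v,\btheta_v+\delta_\lambda\Z_v^\z)\,d\bar W_v,\qquad\Z_0^\z=\z,
\end{equation}
where
\[
\gG(v,\z)=\lambda^2\delta_\lambda^{-1}\big[\gF(t_v,\btheta_v+\delta_\lambda\z)
-\gF(t_v,\btheta_v)-\gA_v\delta_\lambda\z\big].
\]
The proxy is the solution of the linear equation
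\begin{equation}\label{EQ_TZ}
d\tZ_v^\z=\gA_v\tZ_v^\z\,dv+B\sigma(t_v,\btheta_v)\,d\bar W_v,\qquad\tZ_0^\z=\z .
\end{equation}
The same curve $\btheta$ serves for all starting points $\z$. In particular,
$\tZ^\z_v$ is affine in $\z$.

\subsection{Distance between the diffusion and the proxy}

\begin{lem}[Coupling]\label{COUPLING}
For $|\z|\le3$ and $v\in[0,\tau]$,
\[
\E|\Z_v^\z|^6+\E|\tZ_v^\z|^6\le C,\qquad
\E|\Z_v^\z-\tZ_v^\z|^2\le C\lambda^{2\gamma},\qquad
\big|\E(\Z_v^\z-\tZ_v^\z)_1\big|\le C\lambda^{1+\gamma}.
\]
\end{lem}

\begin{proof}
By \A{S}, for every $\y\in\R^{nd}$,
\begin{equation}\label{ERR_1}
|\sigma(t_v,\btheta_v+\delta_\lambda\y)-\sigma(t_v,\btheta_v)|
\le C\lambda^\gamma(1+|\y|),\qquad
|\gG_1(v,\y)|\le C\lambda^{1+\gamma}(1+|\y|).
\end{equation}
For $i\ge2$, the bracket defining $\gG_i$ carries the factor $\lambda^{3-2i}$. Move
first the variable $\x_{i-1}$, in which $\gF_i$ has a bounded and
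$\frac{\gamma}{2i-3}$-H\"older derivative, and then $\x_i,\dots,\x_n$. This gives
\[
|\gG_i(v,\y)|\le
C\min\big\{|\y_{i-1}|,\ \lambda^\gamma|\y_{i-1}|^{1+\frac\gamma{2i-3}}\big\}
+C\lambda^\gamma\sum_{j\ge i}|\y_j|^{\frac{2i-3+\gamma}{2j-1}} .
\]
Hence
\begin{equation}\label{ERR_2}
|\gG(v,\y)|\le C(1+|\y|),\qquad|\gG(v,\y)|\le C\lambda^\gamma(1+|\y|^2).
\end{equation}
So \eqref{EQ_Z} and \eqref{EQ_TZ} have bounded diffusion coefficients and drifts of
linear growth. The moment bound follows from the Burkholder--Davis--Gundy and
Gr\"onwall inequalities.

Now subtract the two equations. By It\^o's isometry, \eqref{ERR_1}, \eqref{ERR_2}
and the moment bound,
\[
\E|\Z_v^\z-\tZ_v^\z|^2\le C\int_0^v\E|\Z_s^\z-\tZ_s^\z|^2ds+C\lambda^{2\gamma},
\]
and Gr\"onwall's lemma gives the second claim. Finally, the first block row of
$\gA_v$ vanishes. Thus
$\E(\Z_v^\z-\tZ_v^\z)_1=\int_0^v\E\,\gG_1(s,\Z_s^\z)\,ds$, and \eqref{ERR_1} gives
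the third claim.
\end{proof}

\subsection{Smoothing effect of the proxy}

\begin{lem}[Smoothing at time one]\label{SMOOTHING}
Suppose $\tau=1$, and let $w$ be a Borel function with $|w(\y)|\le(1+|\y|)^3$. Then
$\Phi(\z)=\E\,w(\tZ_1^\z)$ is smooth, and $|D^3\Phi(\z)|\le C$ for $|\z|\le3$.
\end{lem}

\begin{proof}
Let $\gR(v,s)$ be the resolvent of $\gA$, so that $|\gR|\le C$. We have
\[
\tZ_1^\z=\gR(1,0)\z+\int_0^1\gR(1,v)B\sigma(t_v,\btheta_v)\,d\bar W_v .
\]
The integral is a centered Gaussian vector with covariance $\K\le CI$. It suffices
to show that $\K\ge C^{-1}I$. Indeed, its density $\Gamma$ then satisfies
$|D^3\Gamma(\y)|\le Ce^{-|\y|^2/C}$, and we may differentiate
$\Phi(\z)=\int w(\y)\Gamma(\y-\gR(1,0)\z)\,d\y$ under the integral sign.

For $|\bxi|=1$, the function $\bzeta(v)=\gR(1,v)^*\bxi$ satisfies
\begin{equation}\label{ADJOINT}
\dot\bzeta=-\gA_v^*\bzeta,\qquad|\bzeta(1)|=1,
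\end{equation}
and \A{UE} gives
$\langle\K\bxi,\bxi\rangle\ge\kappa^{-1}\int_0^1|\bzeta_1(v)|^2dv$. Let
$\mathcal A$ be the set of measurable matrix functions on $[0,1]$ whose block
$(i,i-1)$ lies in $\mathcal E_{i-1}$ for each $i\ge2$, the other blocks being zero.
It is bounded, closed and convex in $L^2$, hence weakly compact.

Suppose that $\int_0^1|\bzeta_1^k|^2\to0$ for a sequence of solutions $\bzeta^k$ of
\eqref{ADJOINT} with coefficients $\gA^k\in\mathcal A$. The $\bzeta^k$ are uniformly
bounded and Lipschitz. Along a subsequence, $\bzeta^k\to\bzeta$ uniformly and
$\gA^k\to\gA\in\mathcal A$ weakly. The limit solves \eqref{ADJOINT}, and
$\bzeta_1\equiv0$. But $\dot\bzeta_{i-1}=-((\gA_v)_{i,i-1})^*\bzeta_i$, and these
blocks are invertible. Hence $\bzeta_2\equiv0,\dots,\bzeta_n\equiv0$ in turn, which
contradicts $|\bzeta(1)|=1$. So $\int_0^1|\bzeta_1|^2$ has a positive lower bound
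depending only on the sets $\mathcal E_i$.
\end{proof}

\section{H\"older controls}\label{SEC_HOLDER}

We prove Proposition \ref{KEY}, with the notation of Section \ref{SEC_PROXY}.

\subsection{The solution at the end of the step}
Let $\psi=u(t_\tau,\cdot)$. Define $w$ by
\[
\psi(\btheta_\tau+\delta_\lambda\z)=q(\z)+\lambda^\alpha w(\z),\qquad
q(\z)=\psi(\btheta_\tau)+\lambda\langle D_{\x_1}\psi(\btheta_\tau),\z_1\rangle
+\tfrac{\lambda^2}2\langle D^2_{\x_1}\psi(\btheta_\tau)\z_1,\z_1\rangle .
\]
We claim that, for all $\z,\z'\in\R^{nd}$,
\begin{align}
|w(\z)|&\le C\|\psi\|_\alpha(1+|\z|)^3,\label{W_GROWTH}\\
|w(\z)-w(\z')|&\le CN(1+|\z|+|\z'|)^3\,|\z-\z'|^{1/n}.\label{W_HOLDER}
\end{align}
The first bound follows from \eqref{TAYLOR}, and implies the second when
$|\z-\z'|\ge1$. By scaling, $w$ is H\"older in $\z_i$, $i\ge2$, with constant $N$
and exponent $\frac\alpha{2i-1}\ge\frac1n$. Likewise $D^2_{\z_1}w$ is
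$\gamma$-H\"older in $\z_1$ with constant $N$, so that
\[
|w(\z+Be)-w(\z-Be)-2\langle D_{\z_1}w(\z),e\rangle|\le CN,\qquad|e|=1 .
\]
With \eqref{W_GROWTH}, this gives $|D_{\z_1}w(\z)|\le CN(1+|\z|)^3$. Changing one
block at a time, we obtain \eqref{W_HOLDER} for $|\z-\z'|\le1$.

\subsection{Replacement of the diffusion by the proxy}
Let $|\z|\le3$. Identity \eqref{MARKOV} with $s=t_\tau$ reads
\[
u(t,\x+\delta_\lambda\z)=\E\,q(\Z_\tau^\z)+\lambda^\alpha\,\E\,w(\Z_\tau^\z)
+\lambda^2\int_0^\tau\E f(t_v,\btheta_v+\delta_\lambda\Z_v^\z)\,dv .
\]
We treat the three terms by Lemma \ref{COUPLING} and the Cauchy--Schwarz
inequality, using \eqref{W_HOLDER} for the second:
\begin{align*}
|\E\,q(\Z_\tau^\z)-\E\,q(\tZ_\tau^\z)|
&\le CM\Big(\lambda\big|\E(\Z_\tau^\z-\tZ_\tau^\z)_1\big|
+\lambda^2\,\E\big[|\Z_\tau^\z-\tZ_\tau^\z|\,|\Z_\tau^\z+\tZ_\tau^\z|\big]\Big)
\le CM\lambda^\alpha,\\
|\E\,w(\Z_\tau^\z)-\E\,w(\tZ_\tau^\z)|
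&\le CN\big(\E|\Z_\tau^\z-\tZ_\tau^\z|^{2/n}\big)^{1/2}\le CN\lambda^{\gamma/n},
\end{align*}
and $\E|f(t_v,\btheta_v+\delta_\lambda\Z_v^\z)-f(t_v,\btheta_v)|\le CM\lambda^\gamma$.
Therefore
\begin{equation}\label{EXPANSION}
\big|u(t,\x+\delta_\lambda\z)-Q(\z)-\lambda^\alpha\Phi(\z)\big|
\le C\lambda^\alpha\big(\lambda^{\gamma/n}N+M\big),\qquad|\z|\le3,
\end{equation}
where
\[
Q(\z)=\E\,q(\tZ_\tau^\z)+\lambda^2\int_0^\tau f(t_v,\btheta_v)\,dv,\qquad
\Phi(\z)=\E\,w(\tZ_\tau^\z).
\]

\subsection{Control of the third difference}
Put $\bk=\delta_\lambda^{-1}\h$. Since $|\bk|_\dd=|\h|_\dd/\lambda\le1$, we have
$|\bk|\le|\bk|_\dd\le1$. So \eqref{EXPANSION} holds at $\z=0,\bk,2\bk,3\bk$. As
$\tZ_\tau^\z$ is affine in $\z$, the function $Q$ is a polynomial of degree at most
two, and $\Delta^3_\bk Q=0$. Hence
\[
|\Delta_\h^3u(t,\cdot)(\x)|\le\lambda^\alpha|\Delta_\bk^3\Phi(0)|
+C\lambda^\alpha\big(\lambda^{\gamma/n}N+M\big).
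\]
If $\tau=1$, Lemma \ref{SMOOTHING} and \eqref{W_GROWTH} give
$|\Delta_\bk^3\Phi(0)|\le CN|\bk|^3\le CN(|\h|_\dd/\lambda)^3$. If $\tau<1$, the
step ends at time $T$ and $\psi=g$. Then \eqref{W_GROWTH} and the moment bound give
$|\Phi(\z)|\le C\|g\|_\alpha$ for $|\z|\le3$, so $|\Delta^3_\bk\Phi(0)|\le CM$.
This proves Proposition \ref{KEY}.\qed

\section{Conclusion: final proof of Theorem \ref{THEO}}\label{SEC_FINAL}

We return to the original coefficients and restore the index $m$.

\subsection{The degenerate first order terms}\label{SEC_YOUNG}
Let $\chi$ be a smooth even probability density supported in the unit ball of
$\R^d$. A subscript $r$ on a function on $\R^d$ denotes convolution with
$r^{-d}\chi(\cdot/r)$.

\begin{lem}[Young's integral]\label{YOUNG}
Let $\beta,\beta'\in(0,1)$ with $\nu=\beta+\beta'-1>0$. Let $b:\R^d\to\R^d$ be
$\beta$-H\"older and vanish outside a ball of radius $\ell$, and let
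$\phi:\R^d\to\R$ be $\beta'$-H\"older. Then
$I_r(b,\phi)=\int\langle b_r,D\phi_r\rangle$ has a limit $I(b,\phi)$ as $r\to0$,
and for $r\le\ell$,
\[
|I(b,\phi)-I_r(b,\phi)|\le c\,\ell^dr^\nu[b]_\beta[\phi]_{\beta'},\qquad
|I(b,\phi)|\le c\,\ell^{d+\nu}[b]_\beta[\phi]_{\beta'},
\]
where $c=c(d,\beta,\beta')$.
\end{lem}

\begin{proof}
We have $\|b_r-b\|_\infty+r\|Db_r\|_\infty\le cr^\beta[b]_\beta$, and likewise for
$\phi$. For $r/2\le r'\le r\le\ell$, an integration by parts gives
\[
I_r-I_{r'}=\int\langle b_r-b_{r'},D\phi_r\rangle
-\int(\phi_r-\phi_{r'})\dv b_{r'} .
\]
Both integrands are bounded by $cr^\nu[b]_\beta[\phi]_{\beta'}$ and vanish outside
a ball of radius $2\ell$. Summing over dyadic scales gives the convergence and the
first bound. The second follows by taking $r=\ell$, since
$\|b\|_\infty\le\ell^\beta[b]_\beta$ and
$\|D\phi_\ell\|_\infty\le c\ell^{\beta'-1}[\phi]_{\beta'}$.
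\end{proof}

The form $I$ is bilinear. It equals $\int\langle b,D\phi\rangle$ if $\phi\in C^1$,
and $-\int\phi\dv b$ if $b\in C^1$. For $i\ge2$ we define
$\int\varphi\langle\gF_i,D_{\x_i}\psi\rangle$ by computing $I(\varphi\gF_i,\psi)$
in $\x_i$, with the exponents \eqref{BETA}, and then integrating in the other
variables.\footnote{In \cite{CHM} one pairs $-\dv b\in B_{1,1}^{-\beta'}$ with
$\phi\in B^{\beta'}_{\infty,\infty}$. The result is the same, because
$I_r=-\int\phi\,\dv\,(b_r)_r$ and mollifications converge in $B_{1,1}^{-\beta'}$.
This remark serves only to match the definitions.}
Thus $L_t\psi$ is a distribution of order at most one, with local bounds that are
uniform in $t$.

\begin{lem}[Commutator]\label{COMM}
For $\psi\in C^\alpha_{b,\dd}$, $\eps\in(0,1]$ and all $(t,\x)$,
\[
|(L_t\psi)^\eps(\x)-L_t\psi^\eps(\x)|\le C\eps^\gamma\|\psi\|_\alpha .
\]
\end{lem}

\begin{proof}
The difference equals $\int\varphi\,(L_t-L_t^\x)\psi$, where
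$\varphi=\rho_\eps(\x-\cdot)$ and $L_t^\x$ has its coefficients frozen at $\x$. The
terms containing $a$ and $\gF_1$ are bounded by $C\eps^\gamma\|\psi\|_\alpha$,
directly from \A{S}.

Let $i\ge2$, $\ell=\eps^{2i-1}$ and
$b(\y)=\varphi(\y)(\gF_i(t,\y)-\gF_i(t,\x))$. The function $\varphi$ is supported
in the set $\{|\y_j-\x_j|\le\eps^{2j-1}\text{ for all }j\}$, of volume
$C\eps^{n^2d}$. On this set, with seminorms taken in $\y_i$,
\[
|\varphi|+\ell^{\beta_i}[\varphi]_{\beta_i}\le C\eps^{-n^2d},\qquad
|\gF_i(t,\cdot)-\gF_i(t,\x)|+\ell^{\beta_i}[\gF_i(t,\cdot)]_{\beta_i}
\le C\eps^{2i-3}.
\]
Hence $\ell^{\beta_i}[b]_{\beta_i}\le C\eps^{2i-3-n^2d}$. Since
$\ell^{\beta_i'-1}=\eps^{\gamma-(2i-3)}$, Lemma \ref{YOUNG} gives
$|I(b,\psi)|\le C\ell^d\eps^{\gamma-n^2d}\|\psi\|_\alpha$. The other variables
range over a set of volume $C\eps^{n^2d}\ell^{-d}$, and the claim follows.
\end{proof}

Taking $\varphi=\rho_\eps(\x-\cdot)$ in \eqref{WEAK}, we see that any weak solution
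$u$ satisfies
\begin{equation}\label{APPROX}
u^\eps(t,\x)=g^\eps(\x)+\int_t^T\big(L_su^\eps+f^\eps+R_\eps\big)(s,\x)\,ds,
\qquad\|R_\eps\|_\infty\le C\eps^\gamma\|u\|_{L^\infty(C^\alpha_{b,\dd})}.
\end{equation}

\subsection{Compactness arguments}
Each $u_m$ satisfies the backward Kolmogorov equation (see Appendix
\ref{APP_BACK}), so it is a weak solution of the mollified problem. By Section
\ref{SEC_ABSORB}, the $u_m$ are bounded in $L^\infty(C^\alpha_{b,\dd})$. In
particular $\|u_m-u_m^\eps\|_\infty=O(\eps)$ uniformly in $m$. For fixed $\eps$,
\eqref{APPROX} shows that $u_m^\eps$ is Lipschitz in $t$, uniformly in $m$ and
locally uniformly in $\x$. So the $u_m$ are locally equicontinuous in $(t,\x)$, and
a subsequence converges locally uniformly to a continuous function $u$. By the
uniform $C^{2+\gamma}$ bound in $\x_1$, the derivatives $D_{\x_1}u_m$ and
$D^2_{\x_1}u_m$ converge pointwise and boundedly to those of $u$. Hence $u$
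satisfies \eqref{SCHAUDER}.

The functions $a_m,\gF_m,f_m,g_m$ converge uniformly to $a,\gF,f,g$. For $i\ge2$
and fixed $r$, it follows that
$I_r(\varphi\gF_{m,i},u_m)\to I_r(\varphi\gF_i,u)$. By Lemma \ref{YOUNG}, $I-I_r$
tends to zero with $r$ uniformly in $m$. Therefore
$I(\varphi\gF_{m,i},u_m)\to I(\varphi\gF_i,u)$, boundedly in time and in the other
variables. By dominated convergence, every term of \eqref{WEAK} passes to the
limit. Thus $u$ is a weak solution.

\subsection{From weak to mild solutions}
Let $u$ be \emph{any} weak solution of \eqref{KOLMO}, and let $\X$ be \emph{any}
weak solution of \eqref{SYST}. The spatial derivatives of $u^\eps$ are bounded and
jointly continuous. The integrand in \eqref{APPROX} is $(L_su+f)^\eps$, which is
locally bounded and continuous in $\x$. This is all that the usual proof of It\^o's
formula by partitions requires, so
\[
u^\eps(s,\X_s)+\int_t^s(f^\eps+R_\eps)(v,\X_v)\,dv
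=u^\eps(t,\x)+\int_t^s\langle D_{\x_1}u^\eps(v,\X_v),\sigma(v,\X_v)\,dW_v\rangle .
\]
The right-hand side is a martingale, since its integrand is bounded. As
$\eps\to0$, we have $u^\eps\to u$, $f^\eps\to f$ and $R_\eps\to0$ uniformly.
Therefore
\begin{equation}\label{MART}
u(s,\X_s)+\int_t^sf(v,\X_v)\,dv,\quad s\in[t,T],\quad\text{is a martingale.}
\end{equation}
Taking expectations gives \eqref{MILD}, so every weak solution is mild. By \A{F1},
formula \eqref{MILD} determines at most one function. This proves existence and
uniqueness in both senses.

Finally, apply \eqref{MART} with $f=0$, $g\in C_0^\infty(\R^{nd})$ and a horizon
$T'\le T$. It gives $\E[g(\X_{T'})\,|\,\mathcal F_s]=u(s,\X_s)$ for
$t\le s\le T'$, where $u$ does not depend on the choice of $\X$. By induction on
the number of times, this determines the finite-dimensional distributions of $\X$.
Theorem \ref{THEO} is proved.\qed

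\appendix
\section{Proof of two classical results}

\subsection{H\"older norms and third differences}\label{APP_ZYG}
Let $s\in(0,3)$ be a non-integer, let $\phi$ be bounded and continuous on $\R^d$,
and put $S=\|\phi\|_\infty+\sup_{h\ne0}|h|^{-s}\|\Delta^3_h\phi\|_\infty$. We show
that $\|\phi\|_{C_b^s}\le cS$, with $c=c(d,s)$. Applying this in block $i$ with
$s=\alpha/(2i-1)$ gives \eqref{ZYG}.

The operator $K_r\phi=\phi+\int\Delta^3_{rh}\phi\,\chi(h)\,dh$ is the convolution
with $r^{-d}k(\cdot/r)$ for a fixed $k\in C_0^\infty(\R^d)$, and
$\|K_r\phi-\phi\|_\infty\le Sr^s$. Hence $\phi=\sum_r\phi^{(r)}$, the sum being over
$r=1,\frac12,\frac14,\dots$, where
\[
\phi^{(1)}=K_1^2\phi,\qquad
\phi^{(r)}=(K_r^2-K_{2r}^2)\phi=(K_r+K_{2r})(K_r-K_{2r})\phi\quad(r<1).
\]
Letting derivatives fall on the first factor, we get
$\|D^j\phi^{(r)}\|_\infty\le cSr^{s-j}$ for $j\le3$. So
$\|D^j\phi\|_\infty\le cS$ for $j<s$, and for $j=\lfloor s\rfloor$,
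\[
|D^j\phi(x+h)-D^j\phi(x)|\le cS\sum_r\min\{r^{s-j},|h|r^{s-j-1}\}\le cS|h|^{s-j}.
\]

\subsection{The backward equation for the mollified problem}\label{APP_BACK}
We recall the argument because the coefficients are only measurable in time. Apply
It\^o's formula to the smooth function $u_m(s,\cdot)$ in \eqref{MARKOV}:
\[
u_m(t,\x)-u_m(s,\x)
=\int_t^s\E\big[\big(L_v^mu_m(s,\cdot)+f_m(v,\cdot)\big)(\X_v^{t,\x})\big]dv .
\]
Thus $u_m$ is Lipschitz in time, locally uniformly in $\x$. Its spatial derivatives
of every order are bounded, so by interpolation they are jointly continuous. For
fixed $m$ and $\x$, replacing $\X_v^{t,\x}$ by $\x$ on the right costs
$O((s-t)^{3/2})$. Sum over a partition of $[t,T]$ and let the mesh tend to zero.
This gives
\[
u_m(t,\x)=g_m(\x)+\int_t^T\big(L_s^mu_m+f_m\big)(s,\x)\,ds ,
\]
which implies \eqref{WEAK} for the mollified problem.

\end{document}
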